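# Linearization of Poisson–Lie groups and Poisson groupoids beyond the coboundary case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enriquez, Etingof and Marshall proved that the dual Poisson–Lie group of a quasitriangular Lie bialgebra is formally linearizable. We prove a linearization theorem for Poisson groupoids whose hypothesis is that an Atiyah cocycle vanishes modulo null directions. For Lie bialgebras it covers cases that are not coboundary and have nonzero Atiyah class. For groupoids it covers the duals of all exact Lie bialgebroids, where only the triangular case was known. When the double is an exact Courant algebroid, we obtain a necessary and sufficient condition for linearizability.

## 1. Results

### 1.1. The problem and previous work

Let $(\mathcal G,\pi)\rightrightarrows M$ be a Poisson groupoid with Lie algebroid $B$, and let $A=B^*$ be the dual Lie algebroid. A *tubular neighbourhood* is a germ along $M$ of a diffeomorphism $\psi:B\to\mathcal G$ inducing the identity on $M$ and on its normal bundle.

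Let $h_u$ be scalar multiplication on $B$. As $u\to0$, the bivector $u\,h_u^*\psi^*\pi$ tends to the linear Poisson structure $\pi_{\rm lin}$ defined by $A$. We call $\mathcal G$

- *linearizable* if $\psi^*\pi=\pi_{\rm lin}$ for some $\psi$;
- *linearizable to third order* if $u\,h_u^*\psi^*\pi=\pi_{\rm lin}+O(u^3)$ for some $\psi$.

If $M$ is a point, then $A=\mathfrak g$ is a Lie bialgebra and $\mathcal G=G^*$. A linearization is then a local Poisson isomorphism $\mathfrak g^*\to G^*$.

The best previous general results that I know are these.

1. $G^*$ is formally linearizable if $\mathfrak g$ is quasitriangular [EEM], and more generally if $\mathfrak g$ is coboundary [EH]. Alekseev and Meinrenken proved smooth linearizability in the coboundary case [AM].
2. Laurent-Gengoux and Voglaire linearize the dressing action when the Atiyah class of $\mathfrak g$ vanishes [LV]; see [Ho] for this class. Fernandes and Mărcuţ reduce Poisson linearization to linearization of the cotangent algebroid [FM]. Together these results linearize $G^*$ when the Atiyah class vanishes, so I regard that case as known.
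3. Smilde proved that $\mathcal G$ is linearizable if $B$ is induced by a triangular bivector on $A$, or if $A$ is induced by a bivector of cosymplectic type on $B$ [Sm]. He also showed that if the pair groupoid $M\times\overline M$ of a Poisson manifold is linearizable, then $M$ is regular. He asks which Poisson groupoids are linearizable.

Special classes of groups, including nonlinearizable ones, are treated in [CGR, Ch, Ba].

### 1.2. Lie bialgebras

For a Lie bialgebra $(\mathfrak g,\delta)$, write $x\cdot\lambda$ for the coadjoint action of $\mathfrak g$ on $\mathfrak g^*$. Put $\delta_\lambda(x)=(\lambda\otimes\mathrm{id})\delta(x)\in\mathfrak g$.

**Theorem A.** *Let $\mathfrak g$ be a finite-dimensional Lie bialgebra over a field of characteristic zero. Let $\mathfrak z$ be a subspace of the centre of $\mathfrak g^*$. Suppose that there is a symmetric bilinear map $\Gamma:\mathfrak g^*\times\mathfrak g^*\to\mathfrak g^*$ such that $\Gamma(\mathfrak z,\mathfrak g^*)\subset\mathfrak z$ and*

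$$x\cdot\Gamma(\lambda,\lambda)-2\Gamma(x\cdot\lambda,\lambda)-\delta_\lambda(x)\cdot\lambda\in\mathfrak z\qquad(x\in\mathfrak g,\ \lambda\in\mathfrak g^*).\tag{1}$$

*Then the formal Poisson manifolds $\mathfrak g^*$ and $G^*$ are isomorphic. Over $\mathbb R$ or $\mathbb C$, the isomorphism can be chosen analytic.*

For given $\mathfrak z$, the hypothesis is a finite system of linear equations for $\Gamma$. For $\mathfrak z=0$ it says that the Atiyah class vanishes, which holds for all coboundary bialgebras. Section 5 gives a family satisfying the hypothesis with nonzero Atiyah class. Thus Theorem A strictly extends items 1 and 2.

### 1.3. Poisson groupoids

The algebra $\mathcal C=\Gamma(\wedge B)$ is the algebra of functions on the graded manifold $L=A[1]$. It carries the Schouten bracket of $B$ and the differential $Q=d_A$.

Let $\mathcal E$ be the module of 1-forms on $L$, with degrees lowered by one. Write $X_f\in\mathcal E$ for the differential of $f\in\mathcal C$, so that

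$$|X_f|=|f|-1,\qquad X_{fg}=fX_g+(-1)^{|f||g|}gX_f.$$

This is a differential graded (dg) Lie algebroid over $L$. Its anchor $\rho:\mathcal E\to\operatorname{Der}\mathcal C$, bracket and differential are determined by

$$\rho(X_f)=[f,\cdot\,],\qquad [X_f,X_g]=X_{[f,g]},\qquad QX_f=X_{Qf}.$$

Commutators and linearity are always understood in the graded sense.

A *connection* is a bilinear map $\nabla:\mathcal E\times\mathcal E\to\mathcal E$ of degree zero with

$$\nabla_{fa}=f\nabla_a,\qquad \nabla_a(fb)=(\rho(a)f)\,b+(-1)^{|a||f|}f\nabla_ab.$$

Its torsion is $\nabla_ab-(-1)^{|a||b|}\nabla_ba-[a,b]$. Its *Atiyah cocycle* [MSX] is

$$\mathrm{At}_\nabla(a,b)=[Q,\nabla_a]b-\nabla_{Qa}b.$$

This is a cocycle of degree one in $\operatorname{Hom}_{\mathcal C}(\mathcal E\otimes\mathcal E,\mathcal E)$. Adding a tensor to $\nabla$ adds its coboundary to $\mathrm{At}_\nabla$. Hence the class $\mathrm{At}(A,B)=[\mathrm{At}_\nabla]$ vanishes exactly when there is an *invariant* connection, meaning one with $\mathrm{At}_\nabla=0$. Subtracting half the torsion from an invariant connection gives a torsion-free invariant connection.

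The bialgebroid is *exact* [LX] if, for some $r\in\Gamma(\wedge^2A)$, the anchor and bracket of $B$ are

$$\rho_B=\rho_A\circ r^\sharp,\qquad [\beta,\gamma]=\mathcal L_{r^\sharp\beta}\gamma-\iota_{r^\sharp\gamma}d_A\beta.\tag{2}$$

Here $r^\sharp\beta=r(\beta,\cdot)$. It is *triangular* if moreover $[r,r]=0$. Over a point, exact means coboundary.

**Theorem B.** *Let $\mathcal G$ be a Poisson groupoid.*

*(i) Suppose that $\mathcal E$ has a torsion-free connection $\nabla$ and a graded subbundle $\mathcal K$ with*

$$\rho(\mathcal K)=0,\qquad \nabla_{\mathcal E}\mathcal K+\nabla_{\mathcal K}\mathcal E\subset\mathcal K,\qquad \mathrm{At}_\nabla(\mathcal E,\mathcal E)\subset\mathcal K.\tag{3}$$

*Then $\mathcal G$ is linearizable. In particular, it is linearizable if $\mathrm{At}(A,B)=0$.*

*(ii) If the bialgebroid is exact, then $\mathrm{At}(A,B)=0$, so $\mathcal G$ is linearizable.*

A subbundle is a submodule locally spanned by part of a homogeneous basis. No compactness or regularity is assumed, and the linearization is defined along all of $M$.

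Part (ii) contains both the Alekseev–Meinrenken linearization theorem and Smilde's triangular theorem. It also applies to the Poisson groupoids dual to classical dynamical $r$-matrices with nonzero coupling constant on a simple Lie algebra. Their bialgebroids are exact but not triangular [BK].

**Theorem C.** *If $\mathcal G$ is linearizable to third order, then $\rho\circ\mathrm{At}_\nabla$ is a coboundary in $\operatorname{Hom}_{\mathcal C}(\mathcal E\otimes\mathcal E,\operatorname{Der}\mathcal C)$.*

*Suppose that $\operatorname{rk}B=\dim M$ and $\rho_A(A)+\rho_B(B)=TM$, that is, the double $A\oplus B$ is an exact Courant algebroid. Then the following are equivalent:*

*(a) $\mathcal G$ is linearizable;*

*(b) $\mathcal G$ is linearizable to third order;*

*(c) $\mathrm{At}(A,B)=0$.*

This equivalence applies to $M\times\overline M$ for every Poisson manifold $M$. Section 7 evaluates the criterion for families of symplectic surfaces.

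For Poisson–Lie groups, no jet of fixed order can play the role of the third-order jet in Theorem C.

**Proposition D.** *For every $n\ge1$ there is a Poisson–Lie group that is not formally linearizable, although the $n$-jet of its Poisson structure is linear in suitable coordinates.*

We do not give a necessary and sufficient condition for all Lie bialgebras.

## 2. The graded cotangent groupoid

We use graded symplectic geometry as in [Ro]. The strategy draws on the invariant exponential maps of [LV] and the passage from algebroid linearization to Poisson linearization in [FM].

A vector field $Y$ is *Euler-like* along $M$ if it vanishes on $M$ and its normal derivative is the identity. Such a field is the Euler field of $B$ in a unique tubular neighbourhood [BLM]. If $M$ is a point, the same holds analytically and formally, by Poincaré's linearization theorem.

If also $\mathcal L_Y\pi=-\pi$, then $u\,h_u^*\psi^*\pi$ is independent of $u$ in that tubular neighbourhood. Therefore

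$$\mathcal G\text{ is linearizable if some Euler-like field }Y\text{ satisfies }\mathcal L_Y\pi=-\pi.\tag{4}$$

Let $\mathcal V$ be the algebra of germs along $M$ of multivector fields on $\mathcal G$. These are the functions on $\Sigma=T^*[1]\mathcal G$. The canonical symplectic form $\omega$ on $\Sigma$ has degree one, and its Poisson bracket is the Schouten bracket. Put $Q=[\pi,\cdot\,]$, and let $N$ be the degree derivation, $NF=|F|F$. Then $\mathcal L_Q\omega=0$ and $\mathcal L_N\omega=\omega$.

Let $\mathrm{inv}$ be the groupoid inversion. We use four algebra homomorphisms:

- $\varepsilon:\mathcal V\to\mathcal C$ restricts to $M$ and projects to the normal bundle;
- $\tau:\mathcal C\to\mathcal V$ is right-invariant extension;
- $j=(-1)^N\mathrm{inv}_*:\mathcal V\to\mathcal V$;
- $\sigma=j\tau$ is left-invariant extension.

They satisfy

$$\varepsilon\tau=\varepsilon\sigma=\mathrm{id},\qquad[\tau f,\tau g]=\tau[f,g],\qquad[\tau f,\sigma g]=0.\tag{5}$$

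All four commute with $Q$. This expresses three standard facts [We, ILX]: $M$ is coisotropic, inversion is anti-Poisson, and $[\pi,\tau f]=\tau(d_Af)$. Other conventions replace $d_A$ by $-d_A$, which affects none of our hypotheses.

The map $\varepsilon$ identifies $L$ with the shifted conormal bundle of $M$, a Lagrangian submanifold of $\Sigma$. Let $I=\ker\varepsilon$ be its ideal. In coordinates $(x,v)$ with $M=\{v=0\}$, this ideal is generated by the $v$'s and the $\partial_x$'s. We have $QI\subset I$.

The map $\sigma$ is pullback by a retraction $\Sigma\to L$. Let $\mathcal T$ be the module of vector fields tangent to its fibres, that is, of derivations of $\mathcal V$ that kill $\sigma(\mathcal C)$.

By (5), the derivation $[\tau f,\cdot\,]$ lies in $\mathcal T$. Let $f$ run through local coordinates on $L$. The functions $\tau f$ have independent differentials along $L$, so their Hamiltonian fields are independent there. In each degree, their number equals the rank of $\mathcal T$. Hence they form a local basis of $\mathcal T$.

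We may therefore identify $gX_f$ with $\tau(g)[\tau f,\cdot\,]$. This respects brackets and differentials, and gives

$$\mathcal T=\mathcal V\otimes_{\tau(\mathcal C)}\mathcal E,\qquad a(\tau f)=\tau(\rho(a)f),\qquad a(\sigma f)=0\qquad(a\in\mathcal E).\tag{6}$$

## 3. Proof of Theorem B(i)

By (6) and the Leibniz rule, $\nabla$ extends to a connection $\mathcal T\times\mathcal T\to\mathcal T$ along the fibres of the retraction. Its torsion, curvature $R$ and Atiyah cocycle are tensors. They are therefore the $\mathcal V$-multilinear extensions of the corresponding tensors on $\mathcal E$.

Put $\widetilde{\mathcal K}=\mathcal V\otimes\mathcal K$. By (3) and the absence of torsion, $[\mathcal K,\mathcal E]\subset\mathcal K$. Each of the three terms defining $R(\mathcal K,\mathcal E)\mathcal E$ then lies in $\mathcal K$. Consequently,

$$\nabla_{\mathcal T}\widetilde{\mathcal K}\subset\widetilde{\mathcal K},\qquad R(\widetilde{\mathcal K},\mathcal T)\mathcal T\subset\widetilde{\mathcal K},\qquad \mathrm{At}_\nabla(\mathcal T,\mathcal T)\subset\widetilde{\mathcal K}.\tag{7}$$

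We construct the radial field of $\nabla$. This field need not commute with $Q$, but we show that the primitive of $\omega$ which it defines is $Q$-invariant.

### Step 1. The radial field

Choose local coordinates $(q,p)$ on $\Sigma$ such that the $q$'s are pulled back by $\sigma$ and the $p$'s generate $I$. The geodesic equation along the fibres has degree zero. It is thus an ordinary geodesic equation for the even variables, together with linear differential equations for the odd variables.

Solve it with $p(0)=0$ and $\dot p(0)=w$, and evaluate at time one. This gives normal coordinates $(q,w)$ near $L$. On overlaps, they are related by transformations linear in $w$. Hence

$$Z=\sum w_i\,\partial/\partial w_i\in I\mathcal T,\qquad m_u(q,w)=(q,uw)\quad(0\le u\le1)$$

are defined near all of $L$. Radial lines are geodesics, so

$$\nabla_ZZ=Z.\tag{8}$$

Also $m_0^*=\sigma\varepsilon$.

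**Lemma 1.** *Let $c\in\{0,1\}$. Suppose that finitely many local functions satisfy*

$$(Z+c)F_i=\sum_kC_{ik}F_k,\qquad C_{ik}\in I.$$

*If $c=0$, assume also that all $F_i\in I$. Then all $F_i$ vanish near $L$.*

*Proof.* The functions $\Phi_i(u)=u^cm_u^*F_i$ satisfy

$$\Phi_i'=\sum_k(u^{-1}m_u^*C_{ik})\,\Phi_k,\qquad\Phi_i(0)=0.$$

The coefficients are smooth at $u=0$, because $C_{ik}\in I$. Uniqueness for linear differential equations gives $\Phi_i(1)=0$. ∎

### Step 2. The endomorphism $\nabla Z$ preserves $\widetilde{\mathcal K}$

Define the $\mathcal V$-linear endomorphism $P$ of $\mathcal T$ by $P(a)=\nabla_aZ$. In normal coordinates one sees that $P\equiv\mathrm{id}\pmod I$.

Since $[a,Z]=Pa-\nabla_Za$, equation (8) gives

$$R(a,Z)Z=Pa-\nabla_Z(Pa)-P(Pa-\nabla_Za).$$

Equivalently,

$$\nabla_ZP+P^2-P=-R(\cdot,Z)Z.\tag{9}$$

Take a local basis of $\mathcal E$ whose first block spans $\mathcal K$. In this basis $\nabla_Z=Z+G$, where $G$ has entries in $I$. By (7), both $G$ and the right side of (9) have zero lower left block. The lower left block of (9) is therefore

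$$Z(P_{21})+G_{22}P_{21}-P_{21}G_{11}+P_{21}P_{11}+P_{22}P_{21}-P_{21}=0.$$

The blocks $P_{11}$ and $P_{22}$ are congruent to the identity modulo $I$. Lemma 1 with $c=1$ gives $P_{21}=0$, so $P\widetilde{\mathcal K}\subset\widetilde{\mathcal K}$.

In particular, for $k\in\mathcal K$,

$$[Z,k]=\nabla_Zk-Pk\in-k+I\widetilde{\mathcal K}.\tag{10}$$

### Step 3. The field $W=[Q,Z]$ lies in $\widetilde{\mathcal K}$

Since $Q$ preserves $I$ and $\mathcal T$, we have $W\in I\mathcal T$. Applying $[Q,\cdot\,]$ to (8) gives

$$\nabla_ZW+(P-\mathrm{id})W=-\mathrm{At}_\nabla(Z,Z)\in\widetilde{\mathcal K}.$$

By Step 2, the second block of components of $W$ satisfies

$$Z(W_2)+(G_{22}+P_{22}-\mathrm{id})W_2=0.$$

Lemma 1 with $c=0$ gives $W_2=0$.

### Step 4. An invariant primitive of $\omega$

Define

$$\alpha=\int_0^1m_u^*(\iota_Z\omega)\,\frac{du}{u}.$$

The integrand is smooth at $u=0$ because $Z$ vanishes on $L$. Since $L$ is Lagrangian, $m_0^*\omega=0$. Hence

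$$d\alpha=\omega,\qquad\iota_Z\alpha=0,\qquad\mathcal L_Z\alpha=\iota_Z\omega,\qquad m_0^*\alpha=0.$$

For $k\in\mathcal K$, equations (3) and (6) give

$$\iota_k\iota_{X_f}\omega=\pm k(\tau f)=\pm\tau(\rho(k)f)=0.$$

The $X_f$ span $\mathcal T$, so $\iota_k\iota_Z\omega=0$. For a local basis $k_i$ of $\mathcal K$, it follows that

$$Z(\iota_{k_i}\alpha)=\iota_{[Z,k_i]}\alpha+\iota_{k_i}\mathcal L_Z\alpha=\iota_{[Z,k_i]}\alpha.$$

By (10) and Lemma 1 with $c=1$, all $\iota_{k_i}\alpha$ vanish. Step 3 then gives $\iota_W\alpha=0$.

The form $\eta=\mathcal L_Q\alpha$ is closed, because $\mathcal L_Q\omega=0$. Since $\iota_Z\alpha=0$, we have $\iota_Z\eta=\pm\iota_W\alpha=0$. Thus $\mathcal L_Z\eta=0$, and so $\eta=m_0^*\eta$. But $m_0^*=\sigma\varepsilon$ commutes with $\mathcal L_Q$ and kills $\alpha$. Therefore

$$\mathcal L_Q\alpha=0.$$

### Step 5. The Liouville field

Define a vector field $\widehat Y$ of degree zero on $\Sigma$ by $\iota_{\widehat Y}\omega=\alpha$. Then $\mathcal L_{\widehat Y}\omega=\omega$ and $[Q,\widehat Y]=0$.

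The 1-form $\iota_{\widehat Y-N}\omega$ is closed and has degree one. It is therefore the differential of its contraction with $N$. Hence $\widehat Y-N$ is Hamiltonian:

$$\widehat Y=N+[Y,\cdot\,]$$

for a vector field $Y$ on $\mathcal G$. Now

$$0=[\widehat Y,Q]=[\pi+\mathcal L_Y\pi,\cdot\,].$$

A bivector commuting with all functions is zero, so $\mathcal L_Y\pi=-\pi$.

It remains to show that $Y$ is Euler-like. Give $w$ and $dw$ weight one, and give $q$ and $dq$ weight zero. The forms $\alpha$ and $\iota_Z\omega$ have no terms of weight zero, and have the same terms of weight one. So $\iota_{\widehat Y-Z}\omega$ has its $dw$-coefficients in $I$ and its $dq$-coefficients in $I^2$.

By nondegeneracy, all components of $\widehat Y-Z$ lie in $I$. Since $L$ is Lagrangian, the $dq\,dq$ coefficients of $\omega$ lie in $I$, and its $dw\,dq$ block is invertible. The condition on the $dq$-coefficients now shows that the $\partial_w$-components of $\widehat Y-Z$ lie in $I^2$.

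Thus $\widehat Y\mathcal V\subset I$, and $\widehat YF-F\in I^2$ for $F\in I$. Applied to functions of degree zero, these statements say that $Y$ is Euler-like. By (4), $\mathcal G$ is linearizable. ∎

**The analytic and formal cases.** Let $M$ be a point. The construction uses only differential equations, inverse functions and integration in $u$. All of these preserve real or complex analyticity.

The construction also works for formal groups over a field of characteristic zero. The geodesic equation is solved by power series. Lemma 1 follows by considering terms of lowest order. The integral divides each homogeneous term by a positive integer.

## 4. Proof of Theorem B(ii)

We first show that the anchor $\rho$ is null-homotopic. Define a $\mathcal C$-linear map $\kappa:\mathcal E\to\operatorname{Der}\mathcal C$ of degree $-1$ by

$$\kappa(X_f)=0\quad(f\in C^\infty(M)),\qquad\kappa(X_\beta)=\iota_{r^\sharp\beta}\quad(\beta\in\Gamma(B)).$$

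This is consistent with $X_{f\beta}=fX_\beta+\beta X_f$. We claim that

$$\rho(a)=[Q,\kappa(a)]+\kappa(Qa).\tag{11}$$

Both sides are $\mathcal C$-linear in $a$, so it suffices to check generators.

For $a=X_f$, the right side is $\iota_{r^\sharp d_Af}$. It sends $\gamma\in\Gamma(B)$ to

$$r(d_Af,\gamma)=-\rho_B(\gamma)f=[f,\gamma],$$

as required.

For $\beta_1,\beta_2\in\Gamma(B)$ we have

$$\kappa(X_{\beta_1\beta_2})=-\beta_1\iota_{r^\sharp\beta_2}+\beta_2\iota_{r^\sharp\beta_1}.$$

It follows that $\kappa(X_\theta)\gamma=-\iota_{r^\sharp\gamma}\theta$ for all $\theta\in\Gamma(\wedge^2B)$. For $a=X_\beta$, the right side of (11) therefore sends $\gamma$ to

$$\mathcal L_{r^\sharp\beta}\gamma-\iota_{r^\sharp\gamma}d_A\beta,$$

and sends a function $f$ to $\rho_A(r^\sharp\beta)f$. By (2), it equals $[\beta,\cdot\,]$. This proves (11).

Using a partition of unity, choose an ordinary connection $D:\operatorname{Der}\mathcal C\times\mathcal E\to\mathcal E$ of degree zero. Set

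$$\nabla_a=[Q,D_{\kappa(a)}]+D_{\kappa(Qa)}.$$

This is the differential of the $\mathcal C$-linear map $a\mapsto D_{\kappa(a)}$, so it is $\mathcal C$-linear in $a$. By (11), it satisfies the Leibniz rule with symbol $\rho(a)$. Thus it is a connection. Finally, $Q^2=0$ gives

$$[Q,\nabla_a]=[Q,D_{\kappa(Qa)}]=\nabla_{Qa}.$$

Hence $\mathrm{At}(A,B)=0$, and part (i) applies with $\mathcal K=0$. ∎

## 5. Proof of Theorem A, and examples

Here $\mathcal C=\wedge\mathfrak g^*$ and $\mathcal E=\mathcal C\otimes\mathfrak g^*$. We write $\xi$ for $X_\xi$ when $\xi\in\mathfrak g^*$. For dual bases $e_i,e^i$ of $\mathfrak g,\mathfrak g^*$, the differential on $\mathcal E$ is

$$Q\xi=\sum_i e^i\otimes(e_i\cdot\xi).$$

The solvability of (1) is unchanged if either Lie bracket is multiplied by $-1$, so the sign conventions for $G^*$ do not matter.

Put $\mathcal K=\mathcal C\otimes\mathfrak z$, and define a torsion-free connection on generators by

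$$\nabla_\xi\eta=\tfrac12[\xi,\eta]+\Gamma(\xi,\eta).$$

Since $\mathfrak z$ is central, $\rho(\mathcal K)=0$. Together with $\Gamma(\mathfrak z,\mathfrak g^*)\subset\mathfrak z$, this gives the second condition in (3).

The cocycle $\mathrm{At}_\nabla$ is symmetric, because $\nabla$ is torsion-free and $Q$ preserves the bracket. On the diagonal,

$$\mathrm{At}_\nabla(\lambda,\lambda)=\sum_i e^i\otimes\bigl(e_i\cdot\Gamma(\lambda,\lambda)-2\Gamma(e_i\cdot\lambda,\lambda)\bigr)-\sum_i[\lambda,e^i]\otimes(e_i\cdot\lambda).$$

Evaluate the first tensor factor on $x\in\mathfrak g$. Since $\sum_i\langle[\lambda,e^i],x\rangle e_i=\delta_\lambda(x)$, the result is the expression in (1). Thus (3) holds, and the formal and analytic versions of Section 3 prove Theorem A. ∎

Write $\partial r(x)=[x\otimes1+1\otimes x,r]$.

**Corollary 2.** *Let $\mathfrak u\subset\mathfrak g$ be a subalgebra with $\delta(\mathfrak g)\subset\wedge^2\mathfrak u$, and let $\mathfrak c$ be its centralizer in $\mathfrak g$. Suppose that $\delta=\partial r+c$, with $r\in\mathfrak u\otimes\mathfrak u$ and $c(\mathfrak g)\subset\mathfrak g\otimes\mathfrak c$. Then Theorem A applies.*

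*Proof.* The annihilator $\mathfrak z=\mathfrak u^\perp$ is central in $\mathfrak g^*$. Put $r(\lambda)=(\lambda\otimes\mathrm{id})r$ and $\Gamma(\lambda,\lambda)=r(\lambda)\cdot\lambda$, as in the coboundary case [Ho]. For $\zeta\in\mathfrak z$, we have $2\Gamma(\zeta,\lambda)=r(\lambda)\cdot\zeta\in\mathfrak z$. Moreover,

$$x\cdot\Gamma(\lambda,\lambda)-2\Gamma(x\cdot\lambda,\lambda)=\bigl([x,r(\lambda)]-r(x\cdot\lambda)\bigr)\cdot\lambda=(\partial r)_\lambda(x)\cdot\lambda.$$

The expression in (1) is therefore $-c_\lambda(x)\cdot\lambda$. It vanishes on $\mathfrak u$, because $c_\lambda(x)\in\mathfrak c$. ∎

Taking $\mathfrak u=\mathfrak g$ and $c=0$ recovers the linearization theorems of [EEM] and [AM].

**Examples with nonzero Atiyah class.** Let $(\mathfrak g_1,\partial r)$ be any Lie bialgebra with a nonzero character $\chi$ such that $r\in(\ker\chi)^{\otimes2}$. Form $\mathfrak g=\mathfrak g_1\ltimes\langle p,q\rangle$ with

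$$[x,p]=\chi(x)p,\qquad[x,q]=-\chi(x)q,\qquad[p,q]=0.$$

Extend $\chi$ by zero, and set

$$\delta=\partial r+c,\qquad c(x)=\chi(x)(p\otimes q-q\otimes p).$$

This is a cocycle, because $p\otimes q-q\otimes p$ is invariant. Its transpose is the bracket of $\mathfrak g_1^*$ together with $[p^*,q^*]=\chi$. The element $\chi$ is central, so the Jacobi identity holds. Corollary 2 applies with $\mathfrak u=\ker\chi\subset\mathfrak g$.

Suppose that the Atiyah class vanished. Subtracting the solution for $\partial r$ would give a symmetric $\Gamma'$ with

$$x\cdot\Gamma'(\lambda,\lambda)-2\Gamma'(x\cdot\lambda,\lambda)=c_\lambda(x)\cdot\lambda.$$

Choose $x\in\mathfrak g_1$ with $\chi(x)=1$. Pair both sides with $x$, and polarize at $(p^*,q^*)$.

The left side gives $0$, because $\langle x\cdot\xi,x\rangle=0$ for every $\xi$, while $x\cdot p^*=-p^*$ and $x\cdot q^*=q^*$. The right side is the quadratic form $-2\lambda(p)\lambda(q)$, which gives $-1$. This contradiction shows that the Atiyah class is nonzero.

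## 6. Proof of Theorem C

### The necessary condition

In the coordinates $(x,v)$ of a tubular neighbourhood, give $v$ and $\partial_x$ weight one. Give $x$ and $\partial_v$ weight zero. The operator $u\,h_u^*$ multiplies a bivector of weight $k$ by $u^{k-1}$.

Third-order linearizability therefore provides an Euler-like field $Y$ with

$$\mathcal L_Y\pi+\pi\in I^4.\tag{12}$$

Inversion fixes $M$ and is anti-Poisson, so $\mathrm{inv}_*Y$ has the same properties. By averaging, we may assume that $Y$ is invariant under inversion.

Use the tubular neighbourhood defined by this $Y$. Inversion commutes with the scalings and has normal derivative $-1$, so it is $(x,v)\mapsto(x,-v)$. Thus $j$ acts by $(-1)^k$ in weight $k$.

The weight derivation is $N+[Y,\cdot\,]$. By (12), its commutator with $Q$ maps $\mathcal V$ into $I^3$. Hence the weight decomposition

$$\mathcal V/I^3=\mathcal C\oplus\mathcal R\oplus S^2_{\mathcal C}\mathcal R,\qquad\mathcal R=I/I^2,$$

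is preserved by $Q$. Write $\tau=\mathrm{id}+\tau_1+\tau_2$ modulo $I^3$. Both $\tau_1$ and $\tau_2$ commute with $Q$, and $\sigma=\mathrm{id}-\tau_1+\tau_2$.

An element $a\in\mathcal E$ defines a $\mathcal C$-linear map $\mathcal R\to\mathcal C$ by $F\mapsto\varepsilon(aF)$. Extend it to a $\mathcal C$-linear derivation $\partial_a$ of $S_{\mathcal C}\mathcal R$. Then $\partial_{fa}=f\partial_a$ and $[Q,\partial_a]=\partial_{Qa}$. Applying (6) to $\tau f-\sigma f$ gives

$$2\,\partial_a\tau_1f=\rho(a)f.\tag{13}$$

Define an operator on $\mathcal C$ by

$$H(a,b)=\rho(a)\rho(b)-4\,\partial_a\partial_b\tau_2.$$

Since $\tau$ is multiplicative,

$$\tau_2(fg)=(\tau_2f)g+(\tau_1f)(\tau_1g)+f\,\tau_2g.$$

By (13), applying $4\partial_a\partial_b$ to the middle term gives exactly the two cross terms of $\rho(a)\rho(b)(fg)$. Thus $H(a,b)$ is a derivation of $\mathcal C$.

The map $H$ commutes with $Q$, is $\mathcal C$-linear in $a$, and satisfies

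$$H(a,fb)=(\rho(a)f)\rho(b)+(-1)^{|a||f|}fH(a,b).$$

For any connection $\nabla$, the difference $\rho\circ\nabla-H$ is therefore $\mathcal C$-bilinear. Its coboundary is $\rho\circ\mathrm{At}_\nabla$. This proves the first assertion.

### The equivalence

**Lemma 3.** *Let $\mathcal P$ be a locally free dg $\mathcal C$-module of finite rank. If the complex of vector bundles $\mathcal P/\mathcal C^{>0}\mathcal P$ is exact, then $\mathcal P$ has a $\mathcal C$-linear contracting homotopy.*

*Proof.* Lift a contraction of that complex to a $\mathcal C$-linear map $h$ of degree $-1$. Then $[Q,h]=1+n$, where $n$ commutes with $Q$ and maps $\mathcal P$ into $\mathcal C^{>0}\mathcal P$. Thus $n$ is nilpotent, and $h(1+n)^{-1}$ is a contraction. ∎

Modulo $\mathcal C^{>0}$, the module $\mathcal E$ is the complex $\rho_A^*:T^*M\to B$. The module $\operatorname{Der}\mathcal C$ is the complex $\rho_A:A\to TM$. The anchor $\rho$ induces $-\rho_B^*$ in degree $-1$ and $\rho_B$ in degree $0$.

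Up to signs, the cone of $\rho$ therefore reduces to

$$0\longrightarrow T^*M\xrightarrow{(\rho_B^*,\,\rho_A^*)}A\oplus B\xrightarrow{\rho_A+\rho_B}TM\longrightarrow0.$$

Under the hypotheses of Theorem C, the last map is onto. By duality, the first map is injective. A dimension count gives exactness in the middle.

By Lemma 3, $\rho$ is a homotopy equivalence of dg $\mathcal C$-modules. So $\mathrm{At}_\nabla$ is a coboundary whenever $\rho\circ\mathrm{At}_\nabla$ is one. This proves (b)⇒(c). Theorem B gives (c)⇒(a), and (a)⇒(b) is immediate. ∎

## 7. Families of symplectic surfaces

**Corollary 4.** *Let $S$ be a closed connected surface with an area form $\omega_S$ of total area one. Let $f$ be a positive smooth function on a manifold $U$. Give $M=S\times U$ the Poisson structure with leaves $(S\times\{y\},f(y)\omega_S)$. Then $M\times\overline M$ is linearizable along the diagonal if and only if $f$ is Morse–Bott.*

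Constant functions count as Morse–Bott. All these Poisson structures are regular, so regularity does not suffice for linearizability.

*Proof.* For a pair groupoid, $B=TM$ and $\rho:\mathcal E\to\operatorname{Der}\mathcal C$ is an isomorphism. Use the leafwise symplectic form to identify $A=T^*M$ with $TS\oplus T^*U$. Up to sign, the curvature of this splitting is $\omega_S\otimes df$. Thus

$$\mathcal C=\Gamma(\wedge(T^*S\oplus TU)),\qquad Q=d_S+\omega_S\,\iota_{df}.$$

There is a decomposition of dg modules $\operatorname{Der}\mathcal C=\mathcal H\oplus\mathcal F$. Here $\mathcal H$ is generated by $\iota_v$ and $[Q,\iota_v]$ for vector fields $v$ on $S$, and $\mathcal F$ consists of the derivations killing $\Omega(S)$.

By Lemma 3, $\mathcal H$ is contractible. Hence only the component of the Atiyah class in $\operatorname{Hom}(\mathcal F\otimes\mathcal F,\mathcal F)$ can be nonzero. It vanishes exactly when there is a $Q$-invariant connection $\mathcal F\times\mathcal F\to\mathcal F$.

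An $\iota_{df}$-invariant affine connection of degree zero on $T^*[1]U$ gives such a connection. Conversely, suppose that such a connection is given. Its part of form degree zero on $S$ is a family $\nabla^x$, $x\in S$, of affine connections on $T^*[1]U$. In form degree two, invariance says that $\omega_S\,\mathcal L_{\iota_{df}}\nabla^x$ is $d_S$-exact. By Stokes' theorem, $\int_S\nabla^x\,\omega_S$ is $\iota_{df}$-invariant.

It remains to show that $T^*[1]U$ has an $\iota_{df}$-invariant connection exactly when $f$ is Morse–Bott. This is an instance of Seol's clean-intersection criterion [Se], and we include a proof.

If $f$ is Morse–Bott, it is locally a polynomial of degree at most two in suitable coordinates. The flat connection in those coordinates is invariant. These connections can be glued by a partition of unity on $U$, because $\iota_{df}$ kills functions on $U$.

Conversely, evaluate the invariance equation on two coordinate vector fields of $U$. It shows that each third derivative $f_{ijk}$ lies in the ideal generated by the functions $f_l,f_{il},f_{jl},f_{kl}$, as $l$ varies.

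Near a critical point, the splitting lemma gives $f=\sum\pm y_i^2+g(z)$, where the first and second derivatives of $g$ vanish at $0$. Restricting to $y=0$, we see that the third derivatives of $g$ are smooth linear combinations of its first and second derivatives. Along each ray, the first and second derivatives thus solve a homogeneous linear differential equation with zero initial value. So $g$ is constant near $0$, and $f$ is Morse–Bott.

Theorem C completes the proof. ∎

## 8. Proof of Proposition D

Bahayou [Ba] uses Pfaffians of vertical bivectors to exhibit first obstructions in degrees three and five. We combine a rank obstruction of this kind with Prouhet's equal sums of powers.

Put $m=2^n$. Partition $\{1,\dots,2m\}$ into two sets $\{\alpha_i\}$ and $\{\beta_i\}$, indexed by $i\in\mathbb Z/m$, according to the signs of the coefficients of $T\prod_{k=0}^n(1-T^{2^k})$. This polynomial vanishes to order $n+1$ at $T=1$. Hence

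$$\sum_i\alpha_i^k=\sum_i\beta_i^k\qquad(0\le k\le n).\tag{14}$$

By the case $k=1$, we can choose real numbers $a_i,b_i$ with $a_i+b_i=\alpha_i$ and $a_i+b_{i+1}=\beta_i$. Define a group law on $\mathbb R^{2m+1}$ by

$$(z,x_i,y_i)(z',x_i',y_i')=\bigl(z+z',\ e^{a_iz'}x_i+e^{-a_iz}x_i',\ e^{b_iz'}y_i+e^{-b_iz}y_i'\bigr).$$

Let $\varphi(z)=\sinh(z)/z$. Take the only nonzero brackets of coordinates, up to antisymmetry, to be

$$\{x_i,y_i\}=z\varphi(\alpha_iz),\qquad\{x_i,y_{i+1}\}=-z\varphi(\beta_iz).$$

The Jacobi identity holds because all these brackets are functions of the Casimir $z$. Multiplicativity follows from

$$e^{cz'}\sinh(cz)+e^{-cz}\sinh(cz')=\sinh(c(z+z')).$$

Put

$$\Theta(z)=\prod_i\frac{\varphi(\beta_iz)}{\varphi(\alpha_iz)}.$$

Expanding $\log\varphi$ and using (14) gives $\Theta=1+O(z^{n+1})$.

The nonzero brackets form the edges of a cycle of length $2m$. Rescale the $x_i$ and $y_i$ successively along this cycle, by functions of $z$ equal to $1$ at $0$. We can make all these brackets equal to $\pm z$, except for one bracket $\{x_i,y_{i+1}\}$. The alternating product around the cycle is unchanged, so that last bracket becomes $-z\Theta(z)$. In these coordinates the $n$-jet of $\pi$ is linear.

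However, $\Theta\not\equiv1$. Indeed, among the entire functions $\varphi(kz)$ with $1\le k\le2m$, the zeros nearest the origin belong only to $\varphi(2mz)$. Therefore the analytic function

$$\det(\{x_i,y_k\})=z^m\Bigl(\prod_i\varphi(\alpha_iz)-\prod_i\varphi(\beta_iz)\Bigr)$$

has nonzero Taylor series. The corresponding determinant for $\pi_{\rm lin}$ is zero. Thus $\wedge^m\pi\ne0$ as a formal tensor, whereas $\wedge^m\pi_{\rm lin}=0$. So $\pi$ is not formally linearizable. ∎
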